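\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\R P}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\imm}{imm}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\title[Projective spaces absorb immersion obstructions]
{Projective spaces absorb all higher obstructions to immersions and embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The dual Stiefel--Whitney classes give lower bounds for the immersion and embedding dimensions of a closed manifold, and these bounds can be wrong by almost the dimension of the manifold. We show that for every closed manifold both bounds become exact after multiplication by sufficiently many real projective spaces of large $2$-power dimension. The proof factors the obstruction through a Steinberg summand of a Thom spectrum, by means of explicit bordisms between products of spheres.

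We also determine the immersion and embedding dimensions of the Grassmannian of $j$-planes in $\R^{2^s+j}$ for all odd $j<2^s$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $M$ be a closed manifold of dimension $n\ge1$, and let $\imm(M)$ and $\emb(M)$ be the least dimensions of Euclidean spaces in which it immerses and embeds. Let $d(M)$ be the largest $i$ for which the dual Stiefel--Whitney class $\bar w_i(M)$ is non-zero. Whitney's inequalities read
\begin{equation}\label{eq:whitney}
\imm(M)\ge n+d(M),\qquad \emb(M)\ge n+d(M)+1.
\end{equation}

The Smale--Hirsch theory \cite{hirsch} turns the existence of an immersion into a lifting problem, of which \eqref{eq:whitney} records only the mod $2$ primary obstruction. The remaining obstructions involve the stable homotopy groups of spheres, and they can dominate. If $n=2^e-1$ then $d(\RP^n)=0$, whereas $\imm(\RP^n)\ge 2n-2e-1$ by a theorem of James \cite{james}.

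For $\RP^{2^a}$, $a\ge1$, both inequalities are equalities, and the same holds for products of such spaces. These products are the standard examples showing that Cohen's immersion theorem \cite{cohen} is sharp. Our main result says that they impose the same behaviour on any other factor.

\begin{thm}\label{t:main}
Let $M$ be any closed $n$-manifold, and let
\[
P=\RP^{2^{a_1}}\times\dots\times\RP^{2^{a_k}},\qquad k\ge 5n+40,\quad a_i\ge 2n+40.
\]
Then both of Whitney's inequalities are equalities for $M\times P$:
\[
\imm(M\times P)=n+d(M)+\sum_{i=1}^k\bigl(2^{a_i+1}-1\bigr),
\qquad
\emb(M\times P)=\imm(M\times P)+1.
\]
\end{thm}

Thus one manifold $P$, depending only on $n$, removes all higher obstructions from all $n$-manifolds. For instance, if the Stiefel--Whitney classes of $M$ vanish, then $M\times P$ immerses and embeds in the same codimensions as $P$. For $M=\RP^{2^e-1}$, the best immersion of $M\times P$ uses $n-O(\log n)$ fewer dimensions than any product of immersions.

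Theorem \ref{t:main} is proved in Section \ref{sec:main}. The starting point of this work was the paper of Ekholm and Takase \cite{et}, in which stable homotopy classes arising from free actions on the $3$-sphere are computed from an explicit singular filling. Here the relevant classes arise from free actions of $(\Z_2)^j$ on products of $j$ spheres, one action for each complete flag in $(\Z_2)^j$. Removing the singular set from a sphere with a non-free action gives bordisms among them, and these bordisms impose the defining relations of the Steinberg representation.

In Section \ref{sec:grass} we show, by a different and simpler argument, that \eqref{eq:whitney} is exact for a family of Grassmannians of unbounded rank.

\begin{thm}\label{t:grass}
Let $N$ be odd, let $1\le j<N/2$, and put $D=j(N-j)$. Then $\Gr_j(\R^N)$ immerses in $\R^{2D-j}$ and embeds in $\R^{2D-j+1}$. If $N-j=2^s$ then these dimensions are optimal. That is, for odd $j<2^s$,
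\[
\imm\bigl(\Gr_j(\R^{2^s+j})\bigr)=j(2^{s+1}-1),\qquad
\emb\bigl(\Gr_j(\R^{2^s+j})\bigr)=j(2^{s+1}-1)+1.
\]
\end{thm}

Section \ref{sec:rel} compares these statements with earlier work and says what they leave open.

\subsection*{Notational conventions}
Manifolds, immersions and embeddings are smooth. Homology and cohomology have coefficients in $\F_2$. The Steenrod algebra is $\A$, and $\A(i)$ is the subalgebra generated by $Sq^1,\dots,Sq^{2^i}$. It agrees with $\A$ in degrees less than $2^{i+1}$. The Thom spectrum of a virtual bundle $\alpha$ over $Y$ is $Y^\alpha$, with bottom cells in the dimension given by the rank of $\alpha$. Integers denote trivial bundles, and pullbacks are omitted from the notation.

\section{Immersions in terms of Euler classes}
In this section we recall the form of obstruction theory that we use and set up notation for products.

\subsection{The immersion obstruction}
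For a vector bundle $E$ over a finite complex $B$, write $\pi^E(B)=[B^{-E},S^0]$. The zero section defines the stable cohomotopy Euler class $e(E)\in\pi^E(B)$. It is multiplicative, and its mod $2$ Hurewicz image is the top Stiefel--Whitney class of $E$. If $B$ is a closed manifold then Atiyah duality gives $\pi^E(B)=\pi_0(B^{E-TB})$, and $e(E)$ is the normal bordism class of the zero set of a generic section.

Let $\lambda$ be the tautological line bundle over $Q=\RP^{r-1}$, $r\ge1$. The following criterion is standard, see \cite{crabb,koschorke}.

\begin{prop}\label{p:crit}
Let $K$ be a closed $D$-manifold and let $\nu$ be a bundle of rank $c+r$ representing its stable normal bundle. If $D<2c$ and $e(\nu\otimes\lambda)$ vanishes on $K\times Q$, then $K$ immerses in $\R^{D+c}$. Conversely, if $K$ immerses in $\R^{D+c}$ and $c+r>D$, then this Euler class vanishes.
\end{prop}

\begin{proof}
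Since $\dim(K\times Q)\le 2(c+r)-3$, the vanishing of the Euler class gives a nowhere zero section of $\nu\otimes\lambda$. This is a fiberwise odd map from $S^{r-1}$ to the sphere bundle of $\nu$. The inclusion of the Stiefel manifold of $r$-frames in $\R^{c+r}$ into the space of odd maps is $(2c-1)$-connected \cite{hh}. Hence $\nu$ has $r$ independent sections, and \cite{hirsch} gives the immersion. Conversely, if $c+r>D$ then $\nu$ is the sum of the normal bundle of the immersion and $\R^r$, and $\R^r\otimes\lambda$ has a nowhere zero section over $Q$.
\end{proof}

\subsection{Families of Thom spectra}\label{sub:fam}
By a \emph{family} we mean a parametrized spectrum over $Q$. If $\alpha$ is a virtual bundle over $Q\times Y$, then $Y^\alpha$ denotes the corresponding family of Thom spectra. An \emph{element} of a family $X$ is a fiberwise homotopy class of maps $S^0\to X$. The product of elements of $X$ and $X'$ is an element of the fiberwise smash product $X\wedge X'$. Since $Q$ is covered by $r$ contractible open sets, we have:
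\begin{equation}\label{eq:LS}
\text{a product of $r$ elements, each of which is zero on a fiber, is zero.}
\end{equation}

Let $B$ be a closed manifold with a map to $Q$, and let $W$ be a vector bundle over $B$. For a family $X$, let $\Gamma(X)$ be the spectrum of sections over $B$ of $S^W\wedge X$. By Atiyah duality,
\begin{equation}\label{eq:Gamma}
\Gamma(Y^\alpha)\simeq(B\times Y)^{W-TB+\alpha}.
\end{equation}
In particular $\pi_0\Gamma(S^0)=\pi^W(B)$. A class $\varphi$ in this group and an element $g$ of $X$ have a product $\varphi g\in\pi_0\Gamma(X)$.

\subsection{Embedding products}
To pass from immersions to embeddings we use a lemma of Sanderson and Schwarzenberger \cite{ss}.

\begin{lem}\label{l:prod}
Let $K$ and $K'$ be closed manifolds. If $K$ embeds in $\R^p$, $K'$ immerses in $\R^q$, and $p+q>2\dim K'$, then $K\times K'$ embeds in $\R^{p+q}$.
\end{lem}

\begin{proof}
A small perturbation of $K'\to\R^q\subset\R^{p+q}$ is an embedding whose normal bundle contains a trivial bundle of rank $p$. A tubular neighborhood therefore contains $\R^p\times K'$.
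\end{proof}

\section{Products of spheres and the absorption of obstructions}\label{sec:main}
We first construct an element $z$ whose powers annihilate classes with zero Hurewicz image. We then compare $z$ with the normal Euler class of $\RP^{2^a}$ and prove Theorem \ref{t:main}.

\subsection{The classes associated to flags}
Let $V=(\Z_2)^j$, and let $U$ be a bundle of orthogonal representations of $V$ over $Q$. Suppose we are given a bundle of closed manifolds over $Q$ with a free fiberwise action of $V$, together with an equivariant isomorphism $T\oplus\R^j\cong U$, where $T$ is the vertical tangent bundle. The fiberwise Pontrjagin--Thom construction, applied to the quotient and its classifying map, gives an element of $\Sigma^jBV^{-U}$. The boundary of a bundle of compact manifolds with the corresponding structure gives zero.

Let $L$ be the sign representation of $\Z_2$, or the associated line bundle over $\RP^\infty$, and put
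\[
Z=\Sigma(\RP^\infty)^{-(1+\lambda)\otimes L}.
\]
The circle bundle $S((1+\lambda)\otimes L)$, framed by its radial vector field, defines an element $z$ of $Z$.

A fiber $Z_0$ of $Z$ has one cell in each dimension $\ge-1$, and its $1$-cell is attached to its $0$-cell with degree $\pm2$. Thus $\pi_0(Z_0/S^{-1})=\Z_2$, and there is an exact sequence
\begin{equation}\label{eq:fiber}
\Z_2\{\eta\}=\pi_0(S^{-1})\longrightarrow\pi_0(Z_0)\longrightarrow H_0(Z_0)=\F_2.
\end{equation}
The restriction of $z$ to a fiber is represented by $\RP^1\subset\RP^\infty$, so its image in $H_0(Z_0)$ is non-zero.

Now let $j\ge2$, let $\bar\rho$ be the reduced regular representation of $V$, and take
\[
U=(1+\lambda)\otimes\bar\rho,
\]
a bundle of rank $2(2^j-1)$. Since $\bar\rho$ extends to $V\rtimes\GL(V)$, the group $\GL(V)$ acts on the family $\Sigma^jBV^{-U}$.

For a complete flag $F=(0=V_0\subset V_1\subset\dots\subset V_j=V)$, let $U_i$ be the orthogonal complement of $U^{V_i}$ in $U^{V_{i-1}}$. Then $U=U_1\oplus\dots\oplus U_j$. An element of $V_i\setminus V_{i-1}$ acts as $-1$ on $U_i$, so $V$ acts freely on the fiberwise product
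\[
N_F=S(U_1)\times\dots\times S(U_j).
\]
With the framing given by its $j$ radial vector fields, $N_F$ defines an element $z_F$ of $\Sigma^jBV^{-U}$. For $g\in\GL(V)$ we have $gz_F=z_{gF}$.

\begin{lem}\label{l:rel}
If $F_1,F_2,F_3$ are the three complete flags with prescribed members in all dimensions except one, then $z_{F_1}+z_{F_2}+z_{F_3}=0$.
\end{lem}

\begin{proof}
Suppose the flags differ in dimension $i$. The bundle $U'=U_i\oplus U_{i+1}$ is the same for all three. It splits as $U^{(1)}\oplus U^{(2)}\oplus U^{(3)}$, where $U^{(c)}$ is the part fixed by the $i$-dimensional member of $F_c$.

Remove from $S(U')$ open tubular neighborhoods, of the same small radius, of the three disjoint sphere bundles $S(U^{(c)})$. No element of $V_{i+1}\setminus V_{i-1}$ has a fixed point in what remains. Hence $V$ acts freely on the product of the remainder with the $S(U_l)$, $l\ne i,i+1$. The boundary of this product is $N_{F_1}\sqcup N_{F_2}\sqcup N_{F_3}$.

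The framing induced on $N_{F_c}$ uses the radial field of $U'$ and the normal to the boundary, in place of the radial fields of $U_i$ and $U_{i+1}$. The two pairs of fields differ by a constant orthogonal matrix which does not depend on $c$. So the boundary represents $\pm(z_{F_1}+z_{F_2}+z_{F_3})$.
\end{proof}

Let $\chi$ be the Steinberg character of $\GL(V)$. It is integer valued, and $\chi(1)$ is the $2$-part of the order of the group. Thus the central idempotent
\[
\mathbf e=\frac{\chi(1)}{|\GL(V)|}\sum_g\chi(g^{-1})g
\]
has coefficients in $\Z_{(2)}$. Let $\mathbf S$ be the summand that $\mathbf e$ splits off from the $2$-localization of $\Sigma^jBV^{-U}$.

\begin{lem}\label{l:factor}
After localization at $2$, the element $z^j\colon S^0\to Z^{\wedge j}$ factors through $\mathbf S$.
\end{lem}

\begin{proof}
The free abelian group on the complete flags, modulo the relations of Lemma \ref{l:rel}, is the top reduced integral cohomology group of the Tits building of $V$. By the Solomon--Tits theorem this group is torsion free and has character $\chi$. So $\mathbf e$ acts as the identity on its $2$-localization. It follows that $\mathbf e z_F=z_F$, which means that $z_F$ factors through $\mathbf S$.

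Let $F$ be the coordinate flag and let $L_1,\dots,L_j$ be the coordinate characters. Then $U_i''=(1+\lambda)\otimes L_i$ is contained in $U_i$. The inclusion of $U''=\bigoplus U_i''$ in $U$ induces a map
\[
\Sigma^jBV^{-U}\longrightarrow\Sigma^jBV^{-U''}=Z^{\wedge j}.
\]
On bordism classes, this map takes the zero set of a transverse equivariant section of $U/U''$. On $N_F$ we use the section given by the projection $U\to U/U''$. Its zero set is $\prod S(U''_i)$ with the radial framing. Thus $z_F$ maps to $z^j$.
\end{proof}

\subsection{Absorption}
We use the following known fact: \emph{the module $\mathbf eH^*(BV)$ is free over $\A(j-2)$}. Indeed, by Mitchell and Priddy \cite{mp} it is a sum of copies of $H^*L(j)\oplus H^*L(j-1)$, where $L(i)$ is the $i$-th layer of the symmetric power filtration of the sphere spectrum, and $H^*L(i)$ is free over $\A(i-1)$ by Welcher \cite{welcher}. See also Mitchell \cite{mitchell}.

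We also use two elementary facts about an $\A$-module $C$ of finite type which vanishes in degrees below $-b$. First,
\begin{equation}\label{eq:restr}
\Ext^{s,t}_{\A}(C,\F_2)\cong\Ext^{s,t}_{\A(j-2)}(C,\F_2)\qquad\text{for }t<2^{j-1}-b,
\end{equation}
because minimal resolutions over the two algebras agree in these degrees. Second, if $C$ is free over $\A(j-2)$ then
\begin{equation}\label{eq:line}
\Ext^{s,t}_{\A}(C,\F_2)=0\qquad\text{for }t<2^{j-1}s-b.
\end{equation}
To see this, note that $\A\otimes_{\A(j-2)}C$ is free over $\A$. The kernel of its map onto $C$ is free over $\A(j-2)$ and vanishes in degrees below $2^{j-1}-b$. Now use induction on $s$.

\begin{prop}\label{p:absorb}
In the setting of Section \ref{sub:fam}, suppose that $W-TB$ has rank at least $-n$, and let $j\ge2$ satisfy
\begin{equation}\label{eq:j}
2^{j-1}>n+5j+4.
\end{equation}
If $\varphi\in\pi^W(B)$ has zero mod $2$ Hurewicz image, then $\varphi z^{5j}$ vanishes after localization at $2$.
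\end{prop}

\begin{proof}
Localize everything at $2$, and put
\[
Y_l=\Gamma(Z^{\wedge lj}),\qquad Y_l'=\Gamma(Z^{\wedge lj}\wedge\mathbf S).
\]
These spectra are bounded below and of finite type. By Lemma \ref{l:factor}, multiplication by $z^j$ factors as
\[
Y_l\longrightarrow Y_l'\longrightarrow Y_{l+1}.
\]

We claim that $H^*Y_l'$ is free over $\A(j-2)$. By \eqref{eq:Gamma} and the Thom isomorphism, it is a shift of
\[
H^*\bigl(B\times(\RP^\infty)^{lj}\bigr)\otimes\mathbf eH^*(BV).
\]
Filter by the degree in the first factor. This is a filtration by $\A$-submodules, finite in each degree, whose quotients are sums of shifts of $\mathbf eH^*(BV^{-2\bar\rho})$. The classes $w_i(\bar\rho)$ are $\GL(V)$-invariant, so they vanish for $0<i<2^{j-1}$ by Dickson's theorem. Hence the Thom isomorphism for $-2\bar\rho$ is $\A(j-2)$-linear. The quotients are therefore free over $\A(j-2)$, and the claim follows.

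We next show that $\varphi z^{lj}\in\pi_0Y_l$ has Adams filtration at least $l+1$ for $0\le l\le4$. For $l=0$ this is the hypothesis. Suppose it holds for some $l\le3$, put $s=l+1$, and consider the map
\begin{equation}\label{eq:extmap}
\Ext^{s,s}_{\A}(H^*Y_l,\F_2)\longrightarrow\Ext^{s,s}_{\A}(H^*Y_{l+1},\F_2).
\end{equation}
Both modules vanish in degrees below $-n-5j$. By \eqref{eq:j} and \eqref{eq:restr}, we may compute \eqref{eq:extmap} over $\A(j-2)$. There it factors through $\Ext^s$ of the free module $H^*Y_l'$, with $s>0$. So \eqref{eq:extmap} is zero, and $\varphi z^{(l+1)j}$ has filtration at least $s+1$.

Consequently the image of $\varphi z^{4j}$ in $\pi_0Y_4'$ has filtration at least $5$. The module $H^*Y_4'$ vanishes in degrees below $-b$, where
\[
b=n+3j+2(2^j-1).
\]
By \eqref{eq:j} we have $s(2^{j-1}-1)>b$ for all $s\ge5$. Thus \eqref{eq:line} gives $\Ext^{s,s}_{\A}(H^*Y_4',\F_2)=0$ for $s\ge5$. By convergence of the Adams spectral sequence, the image of $\varphi z^{4j}$ in $\pi_0Y_4'$ is zero. Hence so is its further image $\varphi z^{5j}\in\pi_0Y_5$.
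\end{proof}

\subsection{The normal Euler class of a projective space}
Let $m=2^a$, $a\ge2$, and let $\nu_m$ be the normal bundle of an immersion of $\RP^m$ in $\R^{2m-1}$, which exists by Whitney's theorem. By Atiyah duality, $e(\nu_m\otimes\lambda)$ is an element $f$ of the family
\[
X=(\RP^m)^{\nu_m\otimes\lambda-T\RP^m}.
\]
Let $Z^{(t)}\subset Z$ be the part lying over $\RP^t$. If $t\ge r$ then $z$ lifts to $Z^{(t)}$ by cellular approximation. We fix a lift and denote it by $z$ again.

\begin{lem}\label{l:compare}
Suppose that $\max(r,2)\le t\le a$. There is a map of families $\iota\colon Z^{(t)}\to X$ such that
\[
f=\iota z+\varepsilon,
\]
where the restriction of $\varepsilon$ to a fiber is a multiple of $\eta$ on the bottom cell. Moreover, $4f$ is zero on a fiber.
\end{lem}

\begin{proof}
The order of $L-1$ in $KO(\RP^t)$ divides $2^t$. Hence $mL=m$ over $\RP^t$, and similarly $m\lambda=m$ over $Q$. Over $\RP^t$ we obtain
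\[
T\RP^m=(m+1)L-1=m-1+L,\qquad \nu_m=m-L.
\]
Therefore, in $KO(Q\times\RP^t)$,
\[
\nu_m\otimes\lambda-T\RP^m=1-(1+\lambda)\otimes L.
\]
This identifies $Z^{(t)}$ with the part of $X$ over $\RP^t$, and defines $\iota$. As $t\ge2$, the sequence \eqref{eq:fiber} applies to a fiber of $X$. On a fiber, $f$ has non-zero Hurewicz image because $\bar w_{m-1}(\RP^m)\ne0$. The same holds for $\iota z$. Both statements now follow from \eqref{eq:fiber}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $m_i=2^{a_i}$ and $d=d(M)$. Since $d(\RP^{m_i})=m_i-1$, we have
\[
d(M\times P)=c,\qquad\text{where } c=d+\sum_i(m_i-1).
\]
The lower bounds are therefore \eqref{eq:whitney}.

We first construct an immersion in codimension $c$ when $P$ has exactly $k=5n+39$ factors. Put
\[
r=n+1-d,\qquad j=\lfloor n/5\rfloor+7,\qquad t=n+5j+1.
\]
Then \eqref{eq:j} holds, and
\[
k\ge4r+5j,\qquad \max(r,2)\le t\le 2n+36\le a_i.
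\]

Let $\nu_M$ be a normal bundle of $M$ of rank $n+1$, and take
\[
B=M\times Q,\qquad W=\nu_M\otimes\lambda,\qquad \varphi=e(W).
\]
The rank of $W-TB$ is $2-r\ge-n$. With $h=w_1(\lambda)$, the Hurewicz image of $\varphi$ is
\[
\sum_{i\le d}\bar w_i(M)\,h^{n+1-i},
\]
which is zero because $h^r=0$. By Proposition \ref{p:absorb}, the class $\varphi z^{5j}$ vanishes $2$-locally in $\pi_0\Gamma(Z^{\wedge5j})$. By \eqref{eq:Gamma}, the cofiber of
\[
\Gamma\bigl((Z^{(t)})^{\wedge5j}\bigr)\longrightarrow\Gamma(Z^{\wedge 5j})
\]
has cells only in dimensions at least $t+1-n-5j=2$. So $\varphi z^{5j}$ already vanishes $2$-locally in the source.

Let $X_i$, $f_i=\iota_iz+\varepsilon_i$ be given by Lemma \ref{l:compare} for the $i$-th factor of $P$. The normal bundle $\nu=\nu_M\times\prod\nu_{m_i}$ of $M\times P$ has rank $c+r$, and
\begin{equation}\label{eq:expand}
e(\nu\otimes\lambda)=\varphi\prod_{i=1}^k(\iota_iz+\varepsilon_i)\ \in\ \pi_0\Gamma(X_1\wedge\dots\wedge X_k).
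\end{equation}
Since each $4f_i$ is zero on a fiber, \eqref{eq:LS} shows that this class is killed by $4^r$. It therefore suffices to show that it vanishes after localization at $2$.

Expand the product in \eqref{eq:expand}. Every term has at least $5j$ factors $\iota_iz$ or at least $4r$ factors $\varepsilon_i$. A term of the first kind is a multiple of an image of $\varphi z^{5j}$, so it vanishes $2$-locally. A product of four of the $\varepsilon_i$ is zero on a fiber because $\eta^4=0$, so a term of the second kind vanishes by \eqref{eq:LS}. Thus $e(\nu\otimes\lambda)=0$. Since $\dim(M\times P)<2c$, Proposition \ref{p:crit} gives the immersion.

For a larger number of factors, multiply this immersion by Whitney immersions of the remaining projective spaces. This proves the formula for $\imm(M\times P)$.

For the embedding, let $K'$ be the product of $M$ with the first $5n+39$ factors. We have immersed $K'$ in $\R^q$, where $2\dim K'-q\le6n+39$. The next factor $\RP^m$ embeds in $\R^{2m}$, and $2m>6n+39$. By Lemma \ref{l:prod}, $K'\times\RP^m$ embeds in $\R^{q+2m}$, which is one dimension more than its immersion dimension. Each further factor $\RP^{m'}$ immerses in $\R^{2m'-1}$, and Lemma \ref{l:prod} adds it at the cost of $2m'-1$ dimensions. Hence $\emb(M\times P)\le\imm(M\times P)+1$.
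\end{proof}

\section{Grassmannians}\label{sec:grass}
Theorem \ref{t:grass} rests on the observation that, for these Grassmannians, the obstructions in the relevant range depend only on the unoriented cobordism class.

\begin{lem}\label{l:bord}
Let $K$ be a closed $D$-manifold with $D\ge2j+1$. Suppose that its stable normal map $K\to BO$ induces isomorphisms on mod $2$ homology in degrees at most $j$.
\begin{enumerate}
\item If $K$ is cobordant to a manifold which immerses in $\R^{2D-j}$, then $K$ immerses there.
\item If $K$ is cobordant to a manifold which embeds in $\R^{2D-j+1}$, then $K$ embeds there.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $c=D-j$, and take a normal bundle $\nu$ of even rank $c+r>D$. The class $e(\nu\otimes\lambda)$ is the normal bordism class of a $(j-1)$-manifold in $K\times Q$. It is $2$-primary torsion. Indeed, it extends over $K\times\RP^{2l}$ for large $l$. After inverting $2$, restriction from there to $K$ is an isomorphism, and $e(\nu)=0$.

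The coefficient bundle $\nu\otimes\lambda-TK-TQ$ is pulled back from $BO\times Q$. By the hypothesis and the Hurewicz theorem, the map to the normal bordism of $BO\times Q$ is a $2$-local isomorphism in dimension $j-1$. The image of $e(\nu\otimes\lambda)$ depends only on the cobordism class of $K$, since a generic section over a cobordism gives a bordism of zero sets. Both parts of Proposition \ref{p:crit} now give (1).

(2) We use Haefliger's embedding theorem \cite{haefliger} in the form given by Dax \cite{dax}. Let $2m\ge3(D+1)$ and let $g\colon K\to\R^m$ be a generic map. Its unordered pairs of distinct points with equal image form the interior of a compact $(2D-m)$-manifold, whose boundary is the singular set of $g$. This manifold defines a normal bordism class of the pair
\[
\bigl((K\times K)_{h\Z_2},\ K\times\RP^\infty\bigr),
\]
with coefficient bundle $m\lambda-(TK\times TK)$, where $\lambda$ is now the line bundle of the double cover. The class vanishes if and only if $g$ is homotopic to an embedding.

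Take $m=2D-j+1$, which is in this range, so that the class has dimension $j-1$. Its transfer to $(K\times K,K)$ is zero, as one sees by translating one copy of $g$ off the other. So the class is $2$-primary torsion. The coefficient bundle is pulled back from the corresponding pair for $BO$. The map to that pair is an isomorphism on mod $2$ homology below degree $j$ and is onto in degree $j$, so it is $2$-locally injective on normal bordism in dimension $j-1$. Finally, a generic map from a cobordism to $\R^m\times[0,1]$ shows that the image of the class depends only on the cobordism class of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grass}]
Let $G=\Gr_j(\R^N)$. The case $G=\RP^2$ is classical, and in all other cases $D\ge2j+1$. Let $\gamma$ be the tautological bundle, with Stiefel--Whitney roots $t_1,\dots,t_j$. We have $TG=N\gamma-\gamma\otimes\gamma$, and so
\begin{equation}\label{eq:wbar}
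\bar w(G)=\prod_a(1+t_a)^{-N}\prod_{a<b}(1+t_a+t_b)^2.
\end{equation}
Since $N$ is odd, $\bar w_i(G)$ equals $w_i(\gamma)$ modulo decomposables. The classes $w_i(\gamma)$ generate $H^*G$ and satisfy no relations in degrees at most $N-j$. Hence $G$ satisfies the hypothesis of Lemma \ref{l:bord}.

We claim that $G$ is cobordant to a disjoint union of products, each with at least $j$ factors of dimension at least $2$. Let $\beta(t)=1+\sum_{i\ge1}b_it^i$. Evaluating the associated multiplicative class of the tangent bundle gives a ring homomorphism from the unoriented cobordism ring to $\F_2[b_1,b_2,\dots]$. By Thom's theorem, the cobordism ring is polynomial on generators $x_i$, $i\ne2^l-1$, where $x_i$ maps to $b_i$ modulo decomposables. It therefore suffices to show that the image of $[G]$ contains no monomial with fewer than $j$ factors $b_i$.

The multiplicative class of $TG$ is
\[
\prod_a\beta(t_a)^N\prod_{a<b}\beta(t_a+t_b)^{-2},
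\qquad\text{and}\qquad \beta(t)^2=1+\sum_i b_i^2t^{2i}.
\]
So the coefficient of a product of $l$ of the $b_i$ is a symmetric polynomial in which each monomial involves at most $l$ of the variables $t_a$. By Schubert calculus, the value on $[G]$ of a symmetric polynomial $u$ of degree $D$ is the coefficient of
\[
t_1^{N-1}t_2^{N-2}\cdots t_j^{N-j}\qquad\text{in}\qquad u\Delta,\quad\text{where }\Delta=\prod_{a<b}(t_a+t_b).
\]
Now $\Delta$ has degree $j-1<N-j$ in each variable. Hence monomials of $u$ which omit a variable contribute nothing, and the claim follows.

By Whitney's theorems and Lemma \ref{l:prod}, a $D$-dimensional product with at least $j$ factors of dimension at least $2$ immerses in $\R^{2D-j}$ and embeds in $\R^{2D-j+1}$. Lemma \ref{l:bord} gives the same for $G$.

Finally, let $N=2^s+j$. Then $N<2^{s+1}$ and $t_a^N=0$, so we may replace the exponent $-N$ in \eqref{eq:wbar} by $2^s-j$. Thus
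\[
\bar w_{D-j}(G)=w_j(\gamma)^{2^s-j}\Delta^2.
\]
The class $w_j(\gamma)^{2^s-j+1}$ is dual to $\Gr_j(\R^{2j-1})$. The polynomial $\Delta$ is the Schur polynomial of the partition $(j-1,\dots,1,0)$, which is its own complement in the $j\times(j-1)$ rectangle. Therefore
\[
\bigl\langle w_j(\gamma)\,\bar w_{D-j}(G),[G]\bigr\rangle=\bigl\langle\Delta^2,[\Gr_j(\R^{2j-1})]\bigr\rangle=1,
\]
and \eqref{eq:whitney} shows that both dimensions are optimal.
\end{proof}

\section{Relations to other results}\label{sec:rel}
Earlier work on products of projective spaces has mostly sought lower bounds beyond \eqref{eq:whitney}. In particular, Song and Wilson \cite{sw} used Brown--Peterson cohomology to extend Davis's non-immersion theorem \cite{davis} to products. Their hypotheses require every factor to have dimension exponentially large in the number of factors. Theorem \ref{t:main} describes the opposite situation, in which one factor is arbitrary and the others are numerous.

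Proposition \ref{p:absorb} is related to the Kahn--Priddy theorem \cite{kp}, which says that $2$-primary elements of positive stems die on the bottom cell of $(\RP^\infty)^{-L}$. Over a point, $z$ is the map from $S^{-1}$ to a stunted projective spectrum which appears in Lin's theorem \cite{lin}. For immersions we need classes in an arbitrary Thom spectrum, and a twist which puts a cell below the one carrying $z$. This is why powers of $z$ are used.

The Steinberg representation occurs in a similar way in the work of Adams, Gunawardena and Miller on the Segal conjecture \cite{agm}. The use of $\A(i)$-freeness of Steinberg summands to obtain vanishing lines is familiar from Mitchell \cite{mitchell} and from Arone and Mahowald \cite{am}.

The lower bound in Theorem \ref{t:grass} is due to Hiller and Stong \cite{hs}, following Oproiu \cite{oproiu} for small $j$. The matching immersion is Whitney's for $j=1$, and for $j=3$ it was obtained by Petrovi\'c and Prvulovi\'c \cite{pp} using modified Postnikov towers. The idea of immersing a cobordism class by decomposing it into products is Brown's \cite{brown}. The bordism invariance used in Lemma \ref{l:bord} belongs to the singularity approach of Dax \cite{dax} and Koschorke \cite{koschorke}.

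\begin{rem}
Theorem \ref{t:main} does not determine $\imm(M)$ or $\emb(M)$ themselves, since multiplication by $P$ destroys the higher obstructions. In particular it does not settle the conjecture that every closed $n$-manifold embeds in $\R^{2n-\alpha(n)+1}$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. We have not tried to optimize the bounds on $k$ and $a_i$. The proof of Theorem \ref{t:grass} does not apply to even $N$, because the normal map then fails the hypothesis of Lemma \ref{l:bord}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{agm} J. F. Adams, J. H. Gunawardena and H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).
\bibitem{am} G. Arone and M. Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. 135 (1999).
\bibitem{brown} R. L. W. Brown, \emph{Immersions and embeddings up to cobordism}, Canad. J. Math. 23 (1971).
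\bibitem{cohen} R. L. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. 122 (1985).
\bibitem{crabb} M. C. Crabb, \emph{$\Z/2$-homotopy theory}, London Math. Soc. Lecture Note Ser. 44, 1980.
\bibitem{davis} D. M. Davis, \emph{A strong nonimmersion theorem for real projective spaces}, Ann. of Math. 120 (1984).
\bibitem{dax} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).
\bibitem{et} T. Ekholm and M. Takase, \emph{Singular Seifert surfaces and Smale invariants for a family of $3$-sphere immersions}, Bull. London Math. Soc. 43 (2011).
\bibitem{haefliger} A. Haefliger, \emph{Plongements diff\'erentiables dans le domaine stable}, Comment. Math. Helv. 37 (1962/63).
\bibitem{hh} A. Haefliger and M. W. Hirsch, \emph{Immersions in the stable range}, Ann. of Math. 75 (1962).
\bibitem{hs} H. Hiller and R. E. Stong, \emph{Immersion dimension for real Grassmannians}, Math. Ann. 255 (1981).
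\bibitem{hirsch} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959).
\bibitem{james} I. M. James, \emph{On the immersion problem for real projective spaces}, Bull. Amer. Math. Soc. 69 (1963).
\bibitem{kp} D. S. Kahn and S. B. Priddy, \emph{The transfer and stable homotopy theory}, Math. Proc. Cambridge Philos. Soc. 83 (1978).
\bibitem{koschorke} U. Koschorke, \emph{Vector fields and other vector bundle morphisms: a singularity approach}, Lecture Notes in Math. 847, 1981.
\bibitem{lin} W.-H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).
\bibitem{mitchell} S. A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology 24 (1985).
\bibitem{mp} S. A. Mitchell and S. B. Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology 22 (1983).
\bibitem{oproiu} V. Oproiu, \emph{Some non-embedding theorems for the Grassmann manifolds $G_{2,n}$ and $G_{3,n}$}, Proc. Edinburgh Math. Soc. 20 (1977).
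\bibitem{pp} Z. Z. Petrovi\'c and B. I. Prvulovi\'c, \emph{Groebner bases and some immersion theorems for Grassmann manifolds $G_{3,n}$}, arXiv preprint.
\bibitem{ss} B. J. Sanderson and R. L. E. Schwarzenberger, \emph{Non-immersion theorems for differentiable manifolds}, Proc. Cambridge Philos. Soc. 59 (1963).
\bibitem{sw} H.-J. Song and W. S. Wilson, \emph{On the nonimmersion of products of real projective spaces}, Trans. Amer. Math. Soc. 318 (1990).
\bibitem{welcher} P. J. Welcher, \emph{Symmetric fiber spectra and $K(n)$-homology acyclicity}, Indiana Univ. Math. J. 30 (1981).
\end{thebibliography}
\end{document}
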